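\documentclass[prl,letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}

\begin{document}

\title{Speed limits and optimal trajectories for frictionless sympathetic cooling of Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast a Fermi gas in internal equilibrium can lose entropy to a nondegenerate coolant. From the interspecies collision integral we derive a bound on the cooling power that holds for every temperature, mass ratio, and coolant distribution. At fixed peak fermion density it implies that, in a harmonic trap, $T/T_{\mathrm F}$ cannot fall faster than $t^{-2/5}$. A frictionless decompression holding the coolant at $0.685$ of the fermion temperature attains this law, with the best prefactor available to any Gaussian coolant state. Reshaping the fermion trap does better by an unbounded factor. The optimal law over all traps is $t^{-1/2}$, and it is attained, without discarding atoms, by a dilute halo that carries one third of the entropy.
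\end{abstract}

\maketitle

The phases that can be studied with an atomic Fermi gas depend on how much entropy can be removed from it within the lifetime of the sample. Sympathetic cooling in species-selective traps \cite{Onofrio,Catani} is attractive in this respect, because the degeneracies of the fermions and of the coolant can be controlled separately. In a recent experiment of this kind, ${}^6$Li was compressed isothermally inside a bath of ${}^{166}$Er down to $T/T_{\mathrm F}\simeq 0.024$, as inferred from the bath temperature, and decompression of the bath was suggested as a further step \cite{Karpov}.

Choi, Onofrio, and Sundaram \cite{Choi} argued that the optimal coolant is a classical gas decompressed along a frictionless trajectory \cite{Chen}, since it keeps both its atoms and its specific heat. They identified transient heating and loss of spatial overlap as the main obstacles. Their calculation follows the coolant alone, as do the known bounds on the duration and transient energy of frictionless expansions \cite{Stefanatos,ChenMuga}. It therefore does not give the degeneracy reached by the fermions, and it leaves optimality unproved. Studies that include the fermions have addressed the thermodynamics of an evaporating coolant \cite{CarrCastin,Brown}, the limits set by losses when the coolant is a condensate \cite{Carr,Idziaszek}, and the Pauli suppression of collisions with a probe atom \cite{Ferrari}. Third-law cooling exponents have been derived for gases coupled to specific quantum refrigerators \cite{Levy}. To our knowledge, no bound covering all protocols is available for a nondegenerate coolant.

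In this paper we derive such a bound and construct protocols that attain its exponents. For harmonically trapped fermions this proves a precise form of the optimality proposed in \cite{Choi} and singles out the trajectory. We then show that every harmonic scheme is outperformed by a trap that exploits the growth of the coolant cloud. This trap has a dense core and a dilute halo, a geometry already proposed for storing and discarding entropy \cite{Ho,Bernier} and used to mitigate heating \cite{Allman}. Here the halo serves as a heat exchanger, and its atoms are kept.

We use semiclassical kinetic theory with $\hbar=k_B=1$. The $N$ fermions, of mass $m$, form an ideal gas with entropy $S$ in a time-dependent potential $V({\bf r},t)$. We assume that they stay in internal equilibrium at a temperature $T(t)$, as in a spin mixture with sufficiently frequent collisions \cite{NoteSpin}. A state of kinetic energy $Ty$ then has occupation $f(y)=1/(e^{y-\eta}+1)$, with $\eta=(\mu-V)/T$. Moreover $T\dot S=-{\cal P}$, where ${\cal P}$ is the power given to the coolant. The coolant atoms have mass $M=\alpha m$ and collide with the fermions with $s$-wave cross section $4\pi a^2$. Their distribution $g({\bf r},{\bf P},t)$ is arbitrary, subject only to $0\le g\le D$, with $D\lesssim1$ for a nondegenerate gas.

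We define $k_{\mathrm F}$ and $E_{\mathrm F}=k_{\mathrm F}^2/2m$ from the peak fermion density $n_{\max}=k_{\mathrm F}^3/6\pi^2$, and introduce $\theta=T/E_{\mathrm F}$ together with
\begin{equation}
\Theta=\frac{S}{\pi^2N},\qquad
\Gamma=\frac{8}{\pi^4}\sqrt{\alpha}\,(1+\alpha)^2(k_{\mathrm F}a)^2DE_{\mathrm F}.
\label{defs}
\end{equation}
Our figure of merit is $\Theta$. When small, it is the value of $T/T_{\mathrm F}$ that the whole gas has after a reversible transfer to a harmonic trap. We shall show that, whatever is done to the coolant,
\begin{equation}
-\dot\Theta\le[W+o(1)]\,\Gamma\,\Theta^{7/2},\qquad W\simeq3.33,
\label{harm}
\end{equation}
for harmonic fermion traps with arbitrary time-dependent frequencies, and
\begin{equation}
-\dot\Theta\le\left[\frac{2\pi^{5/2}}{27}\Lambda+o(1)\right]\Gamma\,\Theta^{3}
\label{any}
\end{equation}
for fermion traps of any shape. The constant $\Lambda$ depends only on $\alpha$, and the remainders vanish as $\Theta\to0$ uniformly over protocols. Frictionless decompressions attain both laws, with smaller constants $W_0\simeq0.762$ and $\Lambda_0$ in place of $W$ and $\Lambda$. The value $W_0$ is optimal among coolants whose local momentum distribution is Gaussian, and $\Lambda_0$ is optimal among those that are locally Maxwellian and at rest.

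We start from the number of collisions per unit time and volume,
\begin{equation}
2\pi U^2\!\int\!\frac{d^3P\,d^3p\,d^3q}{(2\pi)^9}\,
\delta(\Delta E)\,g({\bf P})f_{\bf p}(1-f_{{\bf p}-{\bf q}}),
\label{rate}
\end{equation}
where $U=2\pi a(M+m)/Mm$, ${\bf q}$ is the momentum transfer, and $\Delta E$ is the change of total energy. Bose stimulation of the coolant can only lower the cooling power, so omitting it does not affect the upper bounds \cite{NoteBose}. Let $\epsilon,\epsilon'$ be the coolant energies before and after the collision, and $E,E'$ those of the fermion. At fixed ${\bf q}$ we have $d^3p=2\pi m^2dE\,dE'/q$. At fixed ${\bf P}$ we have $d^3q=2\pi Mq\,dq\,d\epsilon'/P$. Finally $d^3P=4\pi MP\,d\epsilon$, provided that $g$ is replaced by its angular average. We write this average as $D\chi(\epsilon/T)$, with $0\le\chi\le1$. The measure in Eq.~(\ref{rate}), prefactor included, becomes
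\[
\frac{a^2(M+m)^2}{4\pi^3}\,dq\,d\epsilon\,d\epsilon'\,dE\,dE'.
\]

Let $Tu>0$ be the energy exchanged and put $q=2\sqrt{2MT}\,k$. Momentum conservation requires the lower of the two coolant energies to exceed $Tx_k$, and the lower of the two fermion energies to exceed $Ty_k$, where
\[
x_k=\Big(k-\frac{u}{4k}\Big)^2,\qquad
y_k=\Big(\sqrt\alpha\,k-\frac{u}{4\sqrt\alpha\,k}\Big)^2 .
\]
A collision that cools the fermions carries the factor $f(y+u)[1-f(y)]=[f(y)-f(y+u)]/(e^u-1)$. The factor for its reverse is $e^u$ times larger. Weighting the two directions by $\pm Tu$, we obtain
\begin{equation}
{\cal P}=\kappa DT^{9/2}\!\int\! d^3r\,J,\qquad
\kappa=\frac{a^2(M+m)^2\sqrt{2M}}{2\pi^3},
\label{power}
\end{equation}
with
\begin{align}
J&=\int_0^\infty\!\!\frac{u^2du}{e^u-1}\int_0^\infty\!\!dk\,F\,
\big[G(x_k)-e^uG(x_k+u)\big],\label{J}\\
G(x)&=\int_x^\infty\!\chi(x')\,dx',\qquad
F=\frac1u\int_{y_k}^{y_k+u}\!f(y)\,dy.\nonumber
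\end{align}
No low-temperature approximation has been made. The mass ratio and the local fugacity enter $J$ only through $F$, which obeys $0\le F\le f(0)$ and increases to 1 as $\eta\to\infty$. We shall repeatedly use the identity
\begin{equation}
\int_0^\infty\!\Phi(x_k)\,dk=\int_0^\infty\!\Phi(x)\frac{dx}{2\sqrt x},
\label{CS}
\end{equation}
which follows by adding the contributions of the two branches $k=(\sqrt{x+u}\pm\sqrt x)/2$.

The condition $g\le D$ does not limit the density of the coolant, so it is not evident that $J$ is bounded. To prove that it is, let $\Delta(x)$ be the positive part of $G(x)-e^uG(x+u)$, and put $\ell=u/(1-e^{-u})$. Since $\chi\le1$,
\[
\Delta(x)\le G(x)-G(x+u)\le u .
\]
Wherever $\Delta>0$ we have $(1-e^{-u})G(x)<G(x)-G(x+u)$, and hence $G(x)<\ell$. The function $G$ is nonincreasing. If $x_0$ is the first point at which $G\le\ell$, then
\[
\int_0^\infty\!\!\Delta\,dx\le\int_{x_0}^\infty\!\![G(x)-G(x+u)]\,dx
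=\int_{x_0}^{x_0+u}\!\!\!G\,dx\le u\ell .
\]
A function of height at most $u$ and area at most $u\ell$ has the largest integral against $1/(2\sqrt x)$ when it fills the interval $[0,\ell]$. That integral is $u\sqrt\ell$, so Eqs.~(\ref{J}) and (\ref{CS}) give
\begin{equation}
J\le f(0)\int_0^\infty\!\frac{u^{7/2}e^{-u}\,du}{(1-e^{-u})^{3/2}}<13\,f(0).
\label{universal}
\end{equation}
For the last step we expand in powers of $e^{-u}$. The coefficient of $e^{-ju}$ is 1 for $j=1$ and at most $2\sqrt{j/\pi}$ otherwise. The integral is therefore at most $(105\sqrt\pi/16)\{1+2[\zeta(4)-1]/\sqrt\pi\}<12.8$. Equation (\ref{universal}) limits the cooling power per unit volume to $13\kappa DT^{9/2}$, at all temperatures and mass ratios.

The sharp constant in the degenerate regime follows by splitting $\chi$ at an energy $X$, since $J$ is linear in $\chi$. For the part above $X$, $G$ is constant on $[0,X]$, so $\Delta$ vanishes for $x<X-u$. For $u<X$ the inner integral in Eq.~(\ref{J}) is then bounded by $u\ell/(2\sqrt{X-u})$ as well as by $u\sqrt\ell$. By dominated convergence this part contributes at most a quantity $\rho(X)$, independent of $\chi$ and $\eta$, that vanishes as $X\to\infty$. For the part below $X$, the cooling and heating terms converge separately to their values at $F=1$. The convergence is uniform in $\chi$, because each error is largest for $\chi=1$. Using Eq.~(\ref{CS}) we find, as $\eta\to\infty$,
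\begin{align}
J&\le\int_0^X\!\chi(x)\psi(x)\sqrt x\,dx+\rho(X)+o(1),\label{split}\\
\psi(x)&=2\zeta(3)-\int_0^x\!\sqrt{1-\frac ux}\;\frac{u^2\,du}{1-e^{-u}}.\nonumber
\end{align}
The function $\psi$ is proportional to the mean rate at which one coolant atom gains energy. It decreases strictly to $-\infty$ and vanishes at $x_*\simeq2.24$. The best distribution thus fills all states below $x_*$ and leaves the others empty:
\begin{equation}
\lim_{\eta\to\infty}\sup_\chi J=W=\int_0^{x_*}\!\psi(x)\sqrt x\,dx\simeq3.33 .
\label{W}
\end{equation}
The numbers follow from the series $\psi=2\zeta(3)-4x^2/15-8x^3/105-8x^4/945+32x^6/405405-\dots$, which converges for $x<2\pi$.

For a Maxwellian at rest with temperature $T_b=T/\beta$, that is $\chi=e^{-\beta x}$, the bracket in Eq.~(\ref{J}) is $e^{-\beta x_k}[1-e^{-(\beta-1)u}]/\beta$. As $\eta\to\infty$, $J$ tends to
\begin{equation}
\varphi(\beta)=\sqrt\pi\,\beta^{-3/2}\,[\zeta(3)-\zeta(3,\beta)],
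\label{phi}
\end{equation}
where $\zeta(3,\beta)=\sum_{j\ge0}(j+\beta)^{-3}$. For $\beta\ge1$ and any $\eta$ we also have $0\le J\le f(0)\varphi(\beta)$. A warm coolant absorbs little energy per collision, while a very cold one is too dilute. The best compromise is
\begin{equation}
W_0=\max_\beta\varphi\simeq0.762\quad\text{at}\quad T_b/T\simeq0.685 .
\label{W0}
\end{equation}

No Gaussian distribution does better. This class contains all local equilibria, and all states produced from a thermal cloud by collisionless motion in anisotropic, displaced, or inverted harmonic potentials. Take any sequence $\eta_n\to\infty$ and $g_n=De^{-\Pi_n}$, with $\Pi_n$ a nonnegative quadratic polynomial in ${\bf P}/\sqrt{2MT}$. Along a subsequence, either $\Pi_n$ converges or its norm diverges. In the second case $\Pi_n/\|\Pi_n\|$ can be taken to converge to a polynomial that is positive almost everywhere, so $g_n\to0$ almost everywhere. In both cases Eq.~(\ref{split}), with $X\to\infty$ taken last, bounds $\limsup J$ by the value of $\int_0^\infty\chi\psi\sqrt x\,dx\propto\int g\,\psi\,d^3P$ for the limiting $g$. If this limit is nonzero and fails to decay in some direction, the integral is $-\infty$. If it decays in all directions, its superlevel sets are ellipsoids. Since $\psi$ decreases with $|{\bf P}|$, replacing each ellipsoid by the centered ball of equal volume cannot lower the integral. The result is a Maxwellian at rest of height at most $D$, which proves $\limsup J\le W_0$.

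We can now prove Eq.~(\ref{harm}). In a harmonic trap $\Theta=\theta[1+O(\theta^2)]$, and the Thomas-Fermi ellipsoid has volume $64\pi N/k_{\mathrm F}^3$. In coordinates scaled to its axes, the profile of $\eta$ depends only on $\theta$. As $\theta\to0$ it tends to $+\infty$ inside the ellipsoid and to $-\infty$ outside. Equation (\ref{universal}) supplies an integrable majorant for $J$, so that
\[
-\pi^2N\dot\Theta=\frac{\cal P}{T}\le[W+o(1)]\,\kappa DT^{7/2}\,\frac{64\pi N}{k_{\mathrm F}^3}.
\]
Since $64\kappa DE_{\mathrm F}^{7/2}/(\pi k_{\mathrm F}^3)=\Gamma$, this is Eq.~(\ref{harm}). For Gaussian coolants the same argument gives $W_0$ in place of $W$. Compression of the fermions is included, and enters only through $\Gamma\propto E_{\mathrm F}^2$.

Because $J$ saturates at large $\eta$, a dense region exchanges no more heat per unit volume than a moderately degenerate one, although it holds many more atoms. This suggests changing the shape of the trap. The entropy density is $(mT/2\pi)^{3/2}\Sigma(\eta)$, where $\Sigma=-\frac52{\rm Li}_{5/2}(-e^\eta)+\eta\,{\rm Li}_{3/2}(-e^\eta)$, and we define
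\begin{equation}
\Lambda=\sup_{\eta,\chi}\frac{J}{\Sigma(\eta)},\qquad
\Lambda_0=\max_{\eta,\beta}\frac{J}{\Sigma(\eta)}\bigg|_{\chi=e^{-\beta x}} .
\label{Lambda}
\end{equation}
The function $\Sigma$ behaves as $|\eta|e^\eta$ for $\eta\to-\infty$ and grows as $\sqrt\eta$ for $\eta\to\infty$. Hence $f(0)/\Sigma$ vanishes at both ends, and $\Lambda$ is finite by Eq.~(\ref{universal}). Since $\varphi$ vanishes at $\beta=1$ and as $\beta\to\infty$, the maximum $\Lambda_0>0$ is attained at a finite point $(\eta_0,\beta_0)$ with $\beta_0>1$.

To prove Eq.~(\ref{any}), let $s(\theta)=\pi^2\theta/2+O(\theta^3)$ be the entropy per atom of a uniform gas at reduced temperature $\theta$. It is an increasing function, and the density nowhere exceeds $n_{\max}$. Thus $S\ge Ns(\theta)$ and $\theta\le2\Theta[1+o(1)]$. We call dense the region where the local Fermi energy exceeds $\lambda E_{\mathrm F}$, with $\lambda=\theta^{1/5}$. Its volume is at most $N/(\lambda^{3/2}n_{\max})$. By Eq.~(\ref{universal}) it contributes at most $O(\Gamma\theta^{7/2}\lambda^{-3/2})=O(\Gamma\Theta^{16/5})$ to $-\dot\Theta$. The remaining region holds $N_h$ atoms and an entropy $S_h\ge N_hs(\theta/\lambda)$, so that $N_hs(\theta)=O(\lambda)S_h$. Combining this with $S-S_h\ge(N-N_h)s(\theta)$ gives
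\[
S_h\le\pi^2N\left[\Theta-\theta/2+O(\Theta^{6/5})\right].
\]
By Eq.~(\ref{Lambda}) this region contributes at most $\kappa DT^2(2\pi/m)^{3/2}\Lambda S_h$ to $-\dot S$. Using $\kappa DE_{\mathrm F}^2(2\pi/m)^{3/2}=\pi^{5/2}\Gamma/8$, we arrive at
\begin{equation}
-\dot\Theta\le\frac{\pi^{5/2}}{8}\Lambda\Gamma\,\theta^2\Big(\Theta-\frac\theta2\Big)+O(\Gamma\Theta^{16/5}).
\label{tradeoff}
\end{equation}
The product $\theta^2(\Theta-\theta/2)$ has its maximum, $16\Theta^3/27$, at $\theta=4\Theta/3$. This proves Eq.~(\ref{any}), and the same steps give $\Lambda_0$ for a Maxwellian coolant at rest.

The proof also identifies the optimal trap. It has a flat core at density $n_{\max}$, surrounded by a flat shell at potential $\mu-\eta_0T$ and closed by an outer wall. The volume of the shell is adjusted so that $S_h=S/3$. This halo contains a fraction $O(\theta)$ of the atoms, so $\Theta=(3\theta/4)[1+O(\theta)]$ as required. Its volume exceeds that of the core by a factor of order $\theta^{-1/2}$. In a uniform Maxwellian coolant at $T_b=T/\beta_0$, Eq.~(\ref{any}) then holds as an equality with $\Lambda_0$.

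It remains to show that a finite cloud of $N_b$ atoms, which is heated as it works, can provide the required coolant. In an isotropic harmonic trap of frequency $\omega(t)$, the frictionless solution is
\begin{equation}
g=D\exp\left[-\frac{r^2}{2\sigma^2}-\frac{({\bf P}-MH{\bf r})^2}{2MT_b}\right],
\label{gauss}
\end{equation}
with $H=\dot\sigma/\sigma$ and $N_b=D\sigma^3(MT_b)^{3/2}$. Without the fermions it solves the classical Boltzmann equation exactly \cite{GueryOdelin}. For this construction only, we assume that collisions within the coolant maintain this form. Those collisions conserve the moments $\langle r^2\rangle=3\sigma^2$, $\langle{\bf r}\cdot{\bf P}\rangle=3M\sigma\dot\sigma$, and $\langle P^2\rangle=3M(T_b+M\dot\sigma^2)$. The balance equations are therefore
\begin{align*}
\frac{d}{dt}\langle{\bf r}\cdot{\bf P}\rangle&=\frac{\langle P^2\rangle}{M}-M\omega^2\langle r^2\rangle+\frac{C}{N_b},\\
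\frac{d}{dt}\frac{\langle P^2\rangle}{2M}&=-\omega^2\langle{\bf r}\cdot{\bf P}\rangle+\frac{\cal P}{N_b},
\end{align*}
where $C$ is the virial of the drag force exerted by the fermions. Substituting the moments gives
\begin{align}
\ddot\sigma+\omega^2\sigma&=\frac{(N_b/D)^{2/3}}{M^2\sigma^3}+\frac{C}{3N_bM\sigma},\label{ermakov}\\
N_bT_b\,\dot D/D&=-({\cal P}-HC).\label{Ddot}
\end{align}
For ${\cal P}=C=0$ these reduce to the Ermakov equation used in \cite{Chen,Choi}. As in \cite{Chen}, we prescribe the motion and read $\omega^2(t)$ from Eq.~(\ref{ermakov}).

The prescription is $T_b=T/\beta$ with constant $\beta$. We take $\beta\simeq1.46$ for a static harmonic fermion trap, and $\beta=\beta_0$ for the halo trap. In both cases $S$ is a smooth function of $T$, asymptotically linear. Differentiating the expression for $N_b$ gives
\begin{equation}
H=\frac{\cal P}{2T^2S'(T)}+\frac{\beta({\cal P}-HC)}{3N_bT}.
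\label{H}
\end{equation}
Consider $T\to0$ at fixed $E_{\mathrm F}$, with $D$ bounded away from zero. If flow and inhomogeneity of the coolant are ignored, the right-hand side has a value $H_0$ of order $T^{5/2}$ in the harmonic trap and $T^2$ in the halo trap. We check that both effects are negligible for $0\le H\le2H_0$. The fermion cloud has radius $R=O(T^{-1/6})$, whereas $\sigma\propto T^{-1/2}$, so the coolant becomes uniform across it. The ratio of flow velocity to thermal velocity is $HR\sqrt{M/T_b}=O(T^{4/3})$. The drag force density is $O(T^4)$, as seen by replacing the energy transfer in Eq.~(\ref{power}) with the momentum transfer. Hence $C=O(T^4R^4)$ and $HC=o({\cal P})$. The right-hand side of Eq.~(\ref{H}) thus depends on $H$ only through vanishing corrections. It is a contraction on $[0,2H_0]$, with fixed point $H=H_0[1+o(1)]$.

Equation (\ref{Ddot}) now gives $d\ln D=[\beta+o(1)]\,dS/N_b$. Starting from values $D_1$ and $S_1$ in this regime \cite{NoteStart},
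\begin{equation}
D\simeq D_1\exp[-\beta(S_1-S)/N_b].
\label{Dfinal}
\end{equation}
So $D$ stays bounded away from zero, as assumed, and $\Gamma$ tends to a positive constant. Integrating the cooling laws, we obtain at long times
\begin{equation}
\Theta\simeq\Big(\frac52W_0\Gamma t\Big)^{-2/5},\qquad
\Theta\simeq\Big(\frac{4\pi^{5/2}}{27}\Lambda_0\Gamma t\Big)^{-1/2},
\label{laws}
\end{equation}
for the harmonic and halo traps respectively. By Eqs.~(\ref{harm}) and (\ref{any}), neither exponent can be improved while $\Gamma$ is bounded.

These protocols improve on the strategy of \cite{Choi} in three ways. First, they have no floor set by the size of the coolant. Suppose that a single stroke, too short for appreciable heat exchange, is followed by equilibration in static harmonic traps. The coolant can then absorb at most $3N_bT$, while the thermal energy of the fermions is $\pi^2NT^2/2E_{\mathrm F}$ to leading order. Starting from $\theta_i\ll1$, this leaves $\theta\ge\sqrt{\theta_i^2+c^2}-c$, with $c=3N_b/(\pi^2N)$, however large the decompression. In Eq.~(\ref{laws}), a finite $N_b$ affects only the prefactor.

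Second, the obstacles found in \cite{Choi} are absent from the late stage. Differentiating Eq.~(\ref{H}) with respect to $\ln T$ costs at most a factor of order $E_{\mathrm F}/T$, because $|\partial f/\partial\eta|\le f$. Thus $\ddot\sigma/\sigma=\dot H+H^2=O(T^3)$, and Eq.~(\ref{ermakov}) gives
\[
\omega^2=(D/N_b)^{2/3}\,T_b^2\,[1+o(1)]>0 .
\]
No anti-trapping is needed, and the temperature defined by the momentum variance, $T_b+M\dot\sigma^2$, exceeds $T_b$ only by $O(T^3)$. The decompression is asymptotically adiabatic, its pace being set by collisions. The dilution of the coolant is fully accounted for in Eq.~(\ref{laws}), and the fermions stay immersed in the densest part of the cloud.

Third, the halo makes use of coolant atoms that would otherwise miss the fermions. At equal $\Gamma$, the time it needs to reach a given $\Theta$ is shorter than that of any harmonic scheme by a factor growing as $\Theta^{-1/2}$. For equal masses $\Lambda_0>0.047$ \cite{NoteLambda}, so its leading-order rate exceeds that of the best frictionless harmonic scheme at least for all $\Theta<6\times10^{-3}$.

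Several limitations should be kept in mind. While Eq.~(\ref{universal}) holds at all temperatures, the cooling laws are asymptotic. They require $F\simeq1$ in the core, that is $\theta\ll\min(\alpha,1/\alpha)$. The range $0.06\le T/T_{\mathrm F}\le0.18$, in which a constant thermalization time was measured for $\alpha\simeq28$ \cite{Karpov}, lies outside this regime. The constants $W$ and $\Lambda$ refer to nonthermal coolant distributions, and we do not claim that a trap can sustain them. Internal equilibrium of the fermions is a consistent assumption, since their relaxation rate, of order $ma_{\mathrm{ff}}^2T^2$ for a scattering length $a_{\mathrm{ff}}$, falls no faster than $|\dot\Theta|/\Theta$. For the halo it is ensured by $\sqrt\alpha(1+\alpha)^2Da^2\ll a_{\mathrm{ff}}^2$. Noninteracting fermions with nonthermal distributions, superfluid fermions, and condensed coolants are not covered. All potentials are understood to include gravity and mean-field shifts, which the applied traps must compensate.

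The times involved are experimentally significant. For $\alpha=23/6$, $k_{\mathrm F}a=0.1$, $D=0.3$, and $T_{\mathrm F}=5\,\mu$K, Eq.~(\ref{defs}) gives $\Gamma\simeq7\times10^3$~s$^{-1}$. The harmonic law then predicts about 7~s to reach $\Theta=10^{-2}$, and 40~s to reach half that value. If atom loss \cite{Timmermans} or light scattering deposits a small power $\gamma E_{\mathrm F}$ per fermion, cooling and heating balance at $\Theta\simeq[\gamma/(\pi^2W_0\Gamma)]^{2/9}$.

In summary, we have bounded the power that any coolant of limited phase space density can draw from a thermal Fermi gas, and obtained the optimal cooling exponents at fixed peak density. Frictionless decompression is optimal among Gaussian strategies for harmonically trapped fermions when it keeps the two temperatures in a definite ratio, and it gives $T/T_{\mathrm F}\propto t^{-2/5}$. A halo holding one third of the entropy raises the exponent to $1/2$, which no trap shape or coolant protocol in this setting can exceed.

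\begin{thebibliography}{99}
\bibitem{NoteSpin} Formulas are written for one spin state. For several equally populated states with the same $a$, the quantities $N$, $S$, and ${\cal P}$ acquire a common factor, and the cooling laws are unchanged.
\bibitem{NoteStart} A warmer mixture, with fermion entropy $S_i$, can first be decompressed slowly. The coolant entropy is $N_b(4-\ln D)$, so in the reversible limit this reduces $D$ by at most a factor $e^{S_i/N_b}$. A short frictionless stroke then sets $T_b$ and $\dot\sigma$. These steps take a time independent of the target value of $\Theta$.
\bibitem{NoteLambda} For $\alpha=1$ one has $y_k=x_k$. At $\eta=0$, the inequality $f(y)\ge e^{-y}/2$ gives $F\ge e^{-x_k}(1-e^{-u})/2u$. Equations (\ref{J}) and (\ref{CS}) then yield $J\ge\sqrt\pi(1-\beta^{-2})/(4\beta\sqrt{\beta+1})$ for $\beta\ge1$. This exceeds $0.103$ at $\beta=3/2$, while $\Sigma(0)=\frac52(1-2^{-3/2})\zeta(5/2)<2.17$.
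\end{thebibliography}

\end{document}
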